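\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
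\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tg}{\widetilde{\g}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\aff}{\widehat{H}}
\newcommand{\Sext}{\widehat{\mathcal{S}}^{\mathrm{ext}}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Matrix factorization birepresentations]{Matrix factorization birepresentations of affine type $A$ Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we use matrix factorizations on Slodowy slices to construct triangulated birepresentations of extended affine type $A$ Soergel bimodules. They are transitive and idempotent complete, and their total morphism spaces are finite-dimensional. We prove that their Grothendieck groups realize every irreducible representation of the extended affine Hecke algebra with a rigid multisegment, as well as every induction product of such representations, whether reducible or not. In particular, this categorifies the induction products of evaluation representations with parameters in $q^{\Z}$. The main step is a decomposition of the diagonal, which we obtain by doubling the rank.
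\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic aim of the birepresentation theory of Soergel bimodules is to lift the irreducible representations of Hecke algebras to actions on categories. In affine type $A$, Mackaay, Miemietz and Vaz~\cite{MMV1} achieved this for evaluation representations, using triangulated categories. They singled out the induction products of evaluation representations~\cite{LNT} as a further target. Their sequel~\cite{MMV2} constructs a candidate for the product of two one-dimensional representations in rank one and conjectures what its Grothendieck group is. In this paper, we categorify a much larger class of irreducible representations, together with all their induction products.

We start with the decategorified picture. The irreducible representations $L(\m)$ of the extended affine Hecke algebra with central character in $q^{\Z}$ are indexed by multisegments $\m$, that is, by graded vector spaces with a nilpotent operator $e$. One calls $\m$ \emph{rigid} if the graded centralizer of $e$ has a dense orbit on the operators $f$ of the opposite degree which commute with $e$. Evaluation representations have rigid multisegments, and so do all ladder representations and all cluster monomials. According to conjectures of Geiss--Schr\"oer and Lapid--M\'inguez, the rigid multisegments are exactly those of the real representations, meaning those with irreducible square~\cite{GS,LM1}.

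Given rigid multisegments $\m_1,\dots,\m_k$, we construct a graded triangulated category $\bL(\m_1,\dots,\m_k)$ with an action of extended affine type $A$ Soergel bimodules. For $k=1$, it consists of matrix factorizations of the function $\tr(f\,\cdot\,)$ on the Grothendieck--Springer resolution of a slice through $e$. Our main result, Theorem~\ref{thm:main}, says that this birepresentation is transitive and idempotent complete, that its total morphism spaces are finite-dimensional, and that
\[
\C(q)\otimes_{\Z[q^{\pm1}]}K_0\bigl(\bL(\m_1,\dots,\m_k)\bigr)\;\cong\;L(\m_1)\odot\cdots\odot L(\m_k),
\]
where $\odot$ is the induction product. To our knowledge, the only irreducible representations previously categorified in this sense were evaluation representations and irreducible standard modules.

Here $K_0$ is the full Grothendieck group of an idempotent complete category, and this is the source of the difficulty. Coherent sheaves on a Springer fibre categorify a standard module~\cite{KL,CG,BR1}, of which $L(\m)$ is only a numerical quotient. On the other hand, if idempotent completeness is dropped, then any subgroup of a Grothendieck group is itself a Grothendieck group~\cite{Th2}. We have to show that the potential kills all numerically trivial classes and that no new classes come from direct summands. To do so, we pass to the pair $(e\oplus e,f\oplus f)$ and exchange its two summands along a projective line. Rigidity ensures that the support stays compact during this motion, and the result is a decomposition of the diagonal in the spirit of Bloch--Srinivas~\cite{BS}.

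The exchange is inspired by the characterization of real modules through scalar $R$-matrices, due to Kang--Kashiwara--Kim--Oh~\cite{KKKO}. Matrix factorizations were used to categorify affine and cyclotomic Hecke algebras by Oblomkov--Rozansky~\cite{OR}, and to construct representations of quantum loop groups by Varagnolo--Vasserot~\cite{VV}. On the decategorified level, there is recent progress on rigid multisegments by Lapid--M\'inguez~\cite{LM3} and by Droschl~\cite{Dro}, who uses vanishing cycles. Our proofs do not depend on these papers.

We should also say what is not done here. We do not categorify the irreducible representations with non-rigid multisegments, and we do not treat other affine types. Our categories are not presented as homotopy categories of additive categories, and we do not construct finitary covers for them. Finally, we do not compare them with the birepresentations in~\cite{MMV1,MMV2}, or with the additive theory of~\cite{MMV3}.

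\subsubsection*{Plan of the paper}
In Section~\ref{sec:decat}, we recall the geometric description of the modules $L(\m)$ and the notion of rigidity.

In Section~\ref{sec:soergel}, we map Soergel bimodules to coherent sheaves on the Steinberg variety.

In Section~\ref{sec:mf}, we recall the formalism of matrix factorizations and prove three lemmas on torus actions.

In Section~\ref{sec:bireps}, we define the birepresentations, state the main theorem and prove transitivity.

In Section~\ref{sec:K}, which is the core of the paper, we compute their Grothendieck groups.

\section{The decategorified story}\label{sec:decat}

All varieties are complex. We write $K'_\Gamma(Z)$ for the Grothendieck group of $\Gamma$-equivariant coherent sheaves on $Z$, and omit $\Gamma$ if it is trivial. Put $\Bbbk=\C(q)$, and $M_\Bbbk=\Bbbk\otimes_{\Z[q^{\pm1}]}M$ for any $\Z[q^{\pm1}]$-module $M$.

\subsection{Hecke algebras}
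The \emph{extended affine Hecke algebra} $\aff_d$ is generated over $\Bbbk$ by $T_1,\dots,T_{d-1}$ and commuting invertible elements $y_1,\dots,y_d$. The relations are the type $A$ braid relations for the $T_i$, together with
\[
(T_i+q)(T_i-q^{-1})=0,\qquad T_i^{-1}y_iT_i^{-1}=y_{i+1},\qquad T_iy_j=y_jT_i\quad(j\neq i,i+1).
\]
As in~\cite{MMV1}, put $b_i=T_i+q$ and $\rho=y_1T_1^{-1}\cdots T_{d-1}^{-1}$. An \emph{evaluation representation} with parameter $a$ is the pull-back of an irreducible module of the finite Hecke algebra along $T_i\mapsto T_i$, $y_1\mapsto a$.

If $d=d_1+\dots+d_k$, then $\aff_{d_1}\otimes\dots\otimes\aff_{d_k}$ is the subalgebra of $\aff_d$ generated by all $y_j^{\pm1}$ and those $b_i$ for which $i$ is not a partial sum $d_1+\dots+d_l$. The \emph{induction product} $M_1\odot\dots\odot M_k$ is the module induced from $M_1\boxtimes\dots\boxtimes M_k$.

\subsection{The geometric realization}
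Let $V=\C^d$, $G=\GL(V)$ and $\g=\End(V)$. Let $\cB$ be the variety of complete flags in $V$ and
\[
\tg=\{(s,F)\in\g\times\cB\mid sF_j\subseteq F_j\text{ for all }j\}.
\]
For $J\subseteq\{1,\dots,d-1\}$, let $\pi_J\colon\tg\to\tg_J$ be the map to the analogous variety in which the $F_j$ with $j\in J$ are omitted. The group $\C^\times$ acts on $\g$ with weight $-2$. Consider the monoidal category
\[
\cK_d=D^b\Coh^{G\times\C^\times}(\tg\times_\g\tg)
\]
under convolution, with unit $\one$. The $\C^\times$-action gives a grading shift $\langle1\rangle$, which decategorifies to $q$. We normalize it so that linear functions on $\g$ have degree $2$.

Let $\sB_i$ be the structure sheaf of $\tg\times_{\tg_i}\tg$ shifted by $\langle1\rangle$, which is the kernel of $\pi_i^*\pi_{i*}\langle1\rangle$. Let $\sY_j$ be the line bundle $F_j/F_{j-1}$ on the diagonal. Then $b_i\mapsto[\sB_i]$ and $y_j\mapsto[\sY_j]$ define an isomorphism $\aff_d\cong K_0(\cK_d)_\Bbbk$, see~\cite{KL,CG}, and~\cite{Ri,BR1} for this version.

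\subsection{Irreducible modules}\label{sec:irr}
Fix a $\Z$-grading on $V$, with cocharacter $\gamma$ and induced grading $\g=\bigoplus_j\g_j$, and fix $e\in\g_2$. The isomorphism class of $(V,e)$ is recorded by the degrees occurring in its graded Jordan blocks. This is a \emph{multisegment} $\m$ of size $d$.

Complete $e$ to an $\mathfrak{sl}_2$-triple whose lowering element $\bar e$ lies in $\g_{-2}$, and put
\[
\fs=\ker(\ad\bar e),\qquad S=e+\fs,\qquad N=\fs\cap\g_2,\qquad \tS=\tg\times_\g S.
\]
We have $\g=\fs\oplus[\g,e]$, and the Slodowy slice $S$ is transversal to all adjoint orbits. Hence $\tS$ is smooth. We regard $S$ as a vector space with origin $e$, and denote the fibre of $\tS$ over $e$ by $\cB_e$. The torus $\bT=\C^\times$ acts on $\tS$ through $t\mapsto(\gamma(t),t)\in G\times\C^\times$, with smooth fixed locus
\[
X=\{(s,F)\in\tS\mid s\in e+N,\ F\text{ is graded}\}.
\]
Put $X_e=X\cap\cB_e$.

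The \emph{standard module} is $M(\m)=K'_\bT(\cB_e)_\Bbbk$, with $\aff_d$ acting by convolution. It carries the Euler pairing
\[
\langle a,b\rangle=\sum_i(-1)^i\bigl[H^i(\tS,a\otimes^{L}b)\bigr]\in\Bbbk .
\]

\begin{thm}[Kazhdan--Lusztig~\cite{KL}, Ginzburg {\cite[Chapter 8]{CG}}]\label{thm:KL}
The quotient $L(\m)$ of $M(\m)$ by the radical of the Euler pairing is a non-zero irreducible $\aff_d$-module. Every finite-dimensional irreducible module on which the eigenvalues of the $y_j$ lie in $q^\Z$ is of this form.
\end{thm}

The references use the Springer resolution and the homology of the fixed locus. Replacing the Springer resolution by $\tg$ leaves the fixed locus unchanged and rescales the pairing. The passage to homology is by localization and Riemann--Roch.

Let $i\colon X\to\tS$ be the inclusion. By the localization theorem~\cite{Th1}, $i_*$ identifies $\Bbbk\otimes K'(X_e)$ with $M(\m)$. We have $\langle i_*a,i_*b\rangle=\langle\lambda a,b\rangle_X$, where $\lambda$ is the invertible Euler class of the normal bundle and $\langle-,-\rangle_X$ is the Euler pairing computed on $X$. Therefore
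\begin{equation}\label{eq:dimL}
\dim L(\m)=\text{the rank of }\langle-,-\rangle_X\text{ on }K'(X_e).
\end{equation}

\begin{lem}\label{lem:paving}
The variety $X_e$ is paved by affine spaces. In particular, $K'(X_e\times X_e)$ is spanned by external products.
\end{lem}
\begin{proof}
This is Spaltenstein's well-known argument. The map $F\mapsto F_1$ sends $X_e$ to $\bigsqcup_j\bP(V_j\cap\ker e)$. The graded centralizer of $e$ acts on each $V_j\cap\ker e$ through a parabolic subgroup. So these projective spaces are paved by orbits of a unipotent subgroup of the centralizer. Over each orbit the map is a trivial fibration, whose fibre is the analogous variety for $V/F_1$. Now use induction on $d$.
\end{proof}

\subsection{Rigid multisegments}
Write $\fz_j=\g_j\cap\ker(\ad e)$. The trace form identifies $\fz_{-2}$ with the annihilator of $[\g_0,e]$, hence with $N^*$.

\begin{defn}\label{def:rigid}
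The pair $(e,f)$, with $f\in\fz_{-2}$, is \emph{rigid} if $[\fz_0,f]=\fz_{-2}$. The multisegment $\m$ is \emph{rigid} if such an $f$ exists.
\end{defn}

This is the condition of Geiss--Leclerc--Schr\"oer, in the form given in~\cite[\S4]{LM1}. It says that $(V,e,f)$ is a rigid module over the preprojective algebra of type $A$. It is invariant under reflection, translation and the Zelevinsky involution, so it does not depend on the conventions used to label irreducible modules.

All ladder multisegments are rigid~\cite[\S2]{LM2}. These include the multisegments of evaluation representations, which are formed by the rows of a Young diagram~\cite{CP}. The multisegments of cluster monomials are rigid too~\cite{GLS}. The first non-rigid example, of size $8$, is due to Leclerc~\cite{Le}.

\begin{lem}\label{lem:charge}
If $(e,f)$ is rigid, then there is a cocharacter $\gamma'$ of $G$ which commutes with $\gamma$ and $e$ and satisfies $\gamma'(t)f\gamma'(t)^{-1}=t^{-1}f$.
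\end{lem}
\begin{proof}
The orbit of $f$ under the graded centralizer of $e$ is the unique open orbit in $\fz_{-2}$, so it contains $\C^\times f$. Hence that centralizer has a cocharacter which scales $f$ by $t^{-n}$, for some $n\geq1$. Replace each of its weights $j$ on $V$ by $\lfloor j/n\rfloor$.
\end{proof}

Using a Jordan basis which is homogeneous for both $\gamma$ and $\gamma'$, we always choose $\bar e$ to commute with $\gamma'$.

\section{Soergel categories and coherent sheaves}\label{sec:soergel}

In this section $d\geq3$. The method of comparing coherent sheaves with Soergel bimodules on a Kostant slice is not new, see Dodd~\cite{Do} and Bezrukavnikov--Riche~\cite{BR2}. We include a proof of the precise statement that we need.

\subsection{Reminders}
Let $\Sext_d$ be the extended diagrammatic Soergel category of~\cite{MT,El}, as presented in~\cite[\S3]{MMV1}. Its generating objects are $\mathrm B_i$, for $i\in\Z/d\Z$, and $\mathrm B_\rho^{\pm1}$. Its generating morphisms are the dots, the $3$-, $4$- and $6$-valent vertices, the oriented cups and caps, and the isomorphisms $\mathrm B_\rho\mathrm B_i\cong\mathrm B_{i+1}\mathrm B_\rho$. We only need the following feature of the relations: once all oriented strands in the source and target are moved to the left, each relation involves at most three colors, and at most two if $d=3$.

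Let $R=\C[x_1,\dots,x_d]$, with $\deg x_j=2$. There is a monoidal functor $\mathcal F$ from $\Sext_d$ to graded $R$-bimodules, obtained from the one in~\cite{MT} by setting the central variable to zero. It sends $\mathrm B_i$ to $R\otimes_{R^{s_i}}R\langle1\rangle$, where $s_0$ is the transposition of $1$ and $d$. It sends $\mathrm B_\rho$ to the bimodule $R_c$, which is $R$ twisted by the long cycle. We may compose this last assignment with any grading shift.

The irreducible components $Z_w$ of $\tg\times_\g\tg$ are indexed by permutations $w$, and each of them dominates $\g$. Put $\sT_i=\cO_{Z_{s_i}}\langle1\rangle$. We use the following results from~\cite{Ri} and~\cite[Theorems 1.3.1 and 1.3.2, \S5]{BR1}. The $\sT_i$ are invertible, and there are exact sequences
\begin{equation}\label{eq:ses}
0\to\one\langle-1\rangle\to\sB_i\to\sT_i\to0,\qquad 0\to\sT_i^{-1}\to\sB_i\to\one\langle1\rangle\to0.
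\end{equation}
Up to isomorphism, the $\sT_i$ and $\sY_j$ satisfy the affine braid relations which hold between the $T_i^{-1}$ and $y_j$. Finally, $\cO_{Z_w}\cO_{Z_{s_i}}\cong\cO_{Z_{ws_i}}$ whenever $ws_i>w$.

\subsection{The functor}
Put $\sB_\rho=\sY_1\sT_1\cdots\sT_{d-1}$ and $\sB_0=\sB_\rho\sB_{d-1}\sB_\rho^{-1}$.

\begin{prop}\label{prop:functor}
There is a $\C$-linear monoidal functor $\Sext_d\to\cK_d$, commuting with shifts, such that $\mathrm B_i\mapsto\sB_i$ and $\mathrm B_\rho\mapsto\sB_\rho$.
\end{prop}
\begin{proof}
Over a Kostant slice, $\tg$ restricts to $\operatorname{Spec}R$. Restriction therefore gives a monoidal functor $r$ from $\cK_d$ to the derived category of graded $R$-bimodules. It sends $\sB_i$ to $\mathcal F(\mathrm B_i)$, and $\sB_\rho$ to a shift of $R_c$, which we take as $\mathcal F(\mathrm B_\rho)$. We lift $\mathcal F$ through $r$ in three steps.

\emph{Step 1: $\sB_\rho\sB_i\cong\sB_{i+1}\sB_\rho$ for all $i\in\Z/d\Z$.} For $1\leq j\leq d-1$, let $\mathcal I$ be the ideal sheaf of $\tg\times_{\tg_j}\tg$ in $\tg\times_\g\tg$. It vanishes at the generic point of the diagonal, so it has no non-zero maps to any shift of $\one$. Since $H^1(\tg,\cO)=0$, it follows that $\Ext^1(\sB_j,\one\langle-1\rangle)=0$. By~\eqref{eq:ses}, the space $\Ext^1(\sT_j,\one\langle-1\rangle)$ then has dimension at most one. The first sequence in~\eqref{eq:ses} does not split, because $r(\sB_j)$ is indecomposable. Thus $\sB_j$ is the unique non-split extension of $\sT_j$ by $\one\langle-1\rangle$.

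By the braid relations, conjugation by $\sB_\rho$ sends $\sT_j$ to $\sT_{j+1}$ for $j\leq d-2$, and conjugation by $\sB_\rho^2$ sends $\sT_{d-1}$ to $\sT_1$. The claim follows.

\emph{Step 2: $r$ is faithful on products of $\sB_1,\dots,\sB_{d-1}$.} The two projections $Z_{s_i}\to\tg$ are birational maps of smooth varieties and agree after composition with $\pi_i$. Hence $\cO_{Z_{s_i}}\sB_i\cong\sB_i$. Together with~\eqref{eq:ses}, this shows that $\cO_{Z_w}\sB_i$ is an extension of shifts of $\cO_{Z_w}$ and $\cO_{Z_{ws_i}}$, both for $ws_i>w$ and for $ws_i<w$. So any product as above is a coherent sheaf which is torsion-free over $\g$. An equivariant map between such sheaves which vanishes over the Kostant slice vanishes over all regular elements, and is therefore zero.

By Step 1, the same conclusion holds for words in $\sB_\rho^{\pm1}$ and the $\sB_i$ whenever some color is missing after the $\sB_\rho^{\pm1}$ have been moved to the left. Indeed, we can conjugate the missing color to $0$.

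\emph{Step 3: the images under $\mathcal F$ of the generating morphisms lift.} By Soergel's Hom formula~\cite{EW}, each of them spans a one-dimensional space of homogeneous bimodule maps. So it suffices to find a morphism in $\cK_d$ of the right degree with non-zero restriction. For the generators with oriented strands, use Step 1 and the invertibility of $\sB_\rho$. For the others, we may assume by conjugation that the color $0$ does not occur.

Let $\ell_J$ be the length of the longest element in the parabolic subgroup generated by $J$. The relative canonical bundle of $\pi_J$ is $\cO\langle2\ell_J\rangle$. So $\pi_J^*$ and $\pi_{J*}$ are biadjoint up to shift. Consequently the kernel $\sB_J$ of $\pi_J^*\pi_{J*}\langle\ell_J\rangle$ is, up to shifts, an algebra and a coalgebra. For $J=\{i\}$, the structure maps lift the dots and the trivalent vertices.

For $J=\{i,j\}$ with $i$ and $j$ adjacent, multiplication and comultiplication give degree zero maps
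\[
\sB_i\sB_j\sB_i\longrightarrow\sB_J\longrightarrow\sB_j\sB_i\sB_j .
\]
Under $r$, the first becomes multiplication into the nil-Hecke algebra $\End_{R^J}(R)$, which is surjective. The second becomes the dual of such a map, which is injective. The composite thus lifts a non-zero multiple of the $6$-valent vertex. The same argument applies to $\sB_i\sB_j\to\sB_J\to\sB_j\sB_i$ for distant colors.

The lifts satisfy all relations by Step 2, since their restrictions do. As $\cK_d$ is idempotent complete, the functor extends to direct summands.
\end{proof}

\section{Matrix factorizations}\label{sec:mf}

\subsection{Reminders}
Let $\Gamma=\Gamma'\times\bG$ be a torus, where $\bG=\C^\times$, and let $\chi$ be the projection to $\bG$. In this section, $X$ denotes any smooth quasi-projective $\Gamma$-variety with a function $W$ such that $W(gp)=\chi(g)W(p)$.

Let $\MF^\Gamma(X,W)$ be the idempotent completion of the category of equivariant matrix factorizations of $W$. Equivalently, it is the idempotent completion of the equivariant singularity category of the derived zero fibre of $W$. It is triangulated, and $[2]$ is the twist by $\chi$. For a closed invariant subset $Z$, we write $\MF^\Gamma_Z(X,W)$ for the full subcategory of objects supported on $Z$.

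The following facts are standard, see~\cite{Or2,Pr,BFK,EP}.
\begin{enumerate}
\item[(M1)] The support of an object is the set of points of $W^{-1}(0)$ at which its derived fibre is non-zero. It consists of critical points of $W$. The skyscraper sheaf at any critical point in $W^{-1}(0)$ is non-zero in the non-equivariant category. The subcategory $\MF^\Gamma_Z$ is thickly generated by the coherent sheaves on $Z\cap W^{-1}(0)$. The quotient by it embeds fully faithfully into $\MF^\Gamma(X\setminus Z,W)$.
\item[(M2)] If $Z$ is projective and $M,M'\in\MF^\Gamma_Z$, then the sum of the spaces $\Hom(M,M'[j]\otimes\psi)$, over all $j\in\Z$ and all characters $\psi$ of $\Gamma'$, is finite-dimensional.
\item[(M3)] A \emph{kernel} from $(X_1,W_1)$ to $(X_2,W_2)$ is a bounded coherent equivariant complex on the derived hypersurface $\{W_1=W_2\}\subseteq X_1\times X_2$. It defines an exact functor on quasi-coherent factorizations. This functor is exact in the kernel, and composition corresponds to convolution. If $Z_1$ is projective, the functor maps $\MF^\Gamma_{Z_1}(X_1,W_1)$ to $\MF^\Gamma(X_2,W_2)$.
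\item[(M4)] (Koszul duality~\cite{Is,Hi,To}.) Let $\bG^2$ act on $X\times\bA^1$ by $(g,h)(p,t)=(hp,gh^{-1}t)$, with distinguished character $g$. Then $\mathcal G\mapsto\mathcal G\boxtimes\cO_{\bA^1}$ is an equivalence from the bounded derived category of $\bG$-equivariant coherent sheaves on the derived zero fibre of $W$ to $\MF^{\bG^2}(X\times\bA^1,tW)$. It is compatible with restriction to open subsets of $X$.
\end{enumerate}

We will use (M3) in the following way. Let $Z_1$ be projective and let $\Sigma\subseteq\{W_1=W_2\}$ be closed and invariant. Suppose that every critical point of $W_2$ in the image of $Z_1$ under the correspondence $\Sigma$ lies in $Z_2$. By (M1), every kernel supported on $\Sigma$ then maps $\MF^\Gamma_{Z_1}$ to $\MF^\Gamma_{Z_2}$.

The induced map on $K_0$ depends only on the class of the kernel in $K'_\Gamma(\Sigma)$. Since $\chi=[2]$ acts trivially on $K_0$, it even depends only on the image of that class in
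\[
K'_\Gamma(\Sigma)/(\chi-1)=K'_{\Gamma'}(\Sigma),
\]
where the equality is~\cite{Me}. We can therefore ignore $\bG$ when computing with classes of kernels.

In particular, let $Z\subseteq W^{-1}(0)$ be projective and $a\in K'_{\Gamma'}(Z)$. Viewed as a kernel from a point, $a$ defines a class $[a]\in K_0(\MF^\Gamma_Z)$. Viewed as a kernel to a point, it defines a linear form $\langle a,-\rangle$ on $K_0(\MF^\Gamma_Z)$. The value $\langle a,[b]\rangle$ is the Euler pairing of $a$ and $b$ on $X$.

\subsection{Torus actions}
From now on, assume that there is a projective equivariant map $\pi\colon X\to Y$ to a representation of $\Gamma$, and that $W$ is pulled back from $Y$. We write $\MF_0^\Gamma(X)$ for the category of objects supported on $\pi^{-1}(0)$.

\begin{lem}\label{lem:conc}
Let $\Gamma=\bT\times\bG$, and let $i\colon X^\bT\to X$ be the inclusion. Then $K_0(\MF_0^\Gamma(X))_\Bbbk$ is spanned by $i_*K_0(\MF^\bG_0(X^\bT))$.
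\end{lem}
\begin{proof}
By~\cite{Th1}, the class of $\cO_X$ in $K'_\bT(X)_\Bbbk$ is a linear combination of classes $i_*E$, with $E$ a vector bundle on $X^\bT$. Tensoring with $i_*E$ is the functor $i_*(E\otimes i^*-)$, and $i^*$ preserves the support condition.
\end{proof}

The next lemma controls direct summands. It is a variant of Orlov's embedding of a graded singularity category into a derived category~\cite{Or1}. Its proof uses the degeneration of the graph of a $\C^\times$-action, as in~\cite{DG}.

\begin{lem}\label{lem:lift}
Let $\Gamma=\bG$, and let $Y_{>0}\subseteq Y$ be the sum of the positive weight spaces. Every object of $\MF^\bG_0(X)$ is represented by a bounded coherent complex on the derived zero fibre of $W$ whose cohomology is supported on $\pi^{-1}(Y_{>0})$.
\end{lem}
\begin{proof}
Let $\Sigma\subseteq X\times X\times\bA^1$ be the closure of $\{(tp,p,t)\mid t\neq0\}$. It is stable under the action
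\[
(g,h)(p_1,p_2,t)=(gp_1,hp_2,gh^{-1}t)
\]
of $\bG^2$, and $W(p_1)=tW(p_2)$ on $\Sigma$. So $\cO_\Sigma$ is a kernel from $(X,W)$ to $(X\times\bA^1,tW)$.

By (M3), this kernel sends $M\in\MF^\bG_0(X)$, on which we let $h$ act trivially, to an object $\widetilde M\in\MF^{\bG^2}(X\times\bA^1,tW)$. The restriction of $\widetilde M$ to $t=1$ is $M$. If $y$ is a coordinate on $Y$ of weight $j\leq0$, then $y(p_2)=t^{-j}y(p_1)$ on $\Sigma$. Hence $\widetilde M$ is supported on $\pi^{-1}(Y_{>0})\times\bA^1$.

By (M4), we have $\widetilde M\cong\mathcal G\boxtimes\cO_{\bA^1}$ for a bounded coherent complex $\mathcal G$ supported on $\pi^{-1}(Y_{>0})$. Restricting to $t=1$ gives $M\cong\mathcal G$.
\end{proof}

Now let a further torus $\bH=\C^\times$ act on $X$ and linearly on $Y$. Assume that it commutes with $\Gamma$ and preserves $\pi$ and $W$. Write $X^\bH=\bigsqcup_wX_w$ as a disjoint union of closed subvarieties indexed by a finite poset. Let $p_w^\pm\colon X_w^\pm\to X_w$ be the attracting and repelling sets. By~\cite{BB}, they are smooth, they are towers of affine bundles over $X_w$, and they are transversal along $X_w$. Note that $W\circ p_w^\pm=W$.

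We assume that the unions $X^+_{\leq w}$ and $X^-_{\geq w}$ are closed, and that
\begin{equation}\label{eq:order}
X_v^-\cap X_w^+=\varnothing\ \text{ unless }v\leq w,\qquad X_w^-\cap X_w^+=X_w .
\end{equation}
Let $\sR_w$ be the structure sheaf of the closure of the graph of $p_w^-$, viewed as a kernel from $X$ to $X_w$. It is supported on $X^-_{\geq w}\times_{Y^\bH}X_w$, so it maps $\MF^\Gamma_0(X)$ to $\MF_0^\Gamma(X_w)$.

Say that a kernel from $X_w$ to $X$ is \emph{of type $w$} if it satisfies two conditions: it is supported on $X_w\times_{Y^\bH}X^+_{\leq w}$, and away from $X_w\times X^+_{<w}$ it is the structure sheaf of the graph of $p_w^+$. The following triangularity is familiar from stable envelopes~\cite{MO}.

\begin{lem}\label{lem:tri}
If $\sA$ is of type $w$, then $\sR_w\sA\cong\mathrm{Id}$, and $\sR_v\sA=0$ unless $v\leq w$.
\end{lem}
\begin{proof}
The convolution is computed on $X^-_{\geq v}\cap X^+_{\leq w}$. By~\eqref{eq:order}, this set is empty unless $v\leq w$, and it equals $X_w$ if $v=w$. Near $X_w$, the two kernels are the graphs of $p_w^-$ and $p_w^+$, and $X_w^-$ meets $X_w^+$ transversally.
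\end{proof}

\section{The birepresentations}\label{sec:bireps}

\subsection{Recollections on birepresentation theory}
A \emph{triangulated birepresentation} of $\Sext_d$ is a $\C$-linear monoidal functor from $\Sext_d$ to the exact endofunctors of a $\C$-linear triangulated category, compare~\cite[\S6.1]{MMV1}. Our triangulated categories also have a grading shift $\langle1\rangle$ compatible with the action. Thus $K_0(-)_\Bbbk$ is an $\aff_d$-module.

\begin{defn}
A triangulated birepresentation is \emph{proper} if $\bigoplus_{i,j\in\Z}\Hom(M,M'\langle i\rangle[j])$ is finite-dimensional for all objects $M$ and $M'$. It is \emph{transitive} if it has no non-zero proper thick subcategory which is stable under the action and the grading shifts.
\end{defn}

\subsection{The construction}\label{sec:constr}
Let $\m_1,\dots,\m_k$ be rigid multisegments of sizes $d_1,\dots,d_k$, and put $d=\sum d_j$. For each $j$, choose a graded space $V^j$, a rigid pair $(e_j,f_j)$, a cocharacter $\gamma_j'$ and an element $\bar e_j$ as in Section~\ref{sec:decat}. Let $V$, $e$, $f$, $\gamma'$ and $\bar e$ be their direct sums. The pair $(e,f)$ need not be rigid.

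We multiply the $\gamma'_j$ by central cocharacters, so that $\gamma'$ has positive weights on $\Hom(V^j,V^i)$ for all $i<j$. The torus $\Gamma=\bT\times\bG$ acts on $S$ through
\[
(t,u)\longmapsto(\gamma(t)\gamma'(u),t)\in G\times\C^\times .
\]
Decompose $\fs=\fs_-\oplus\fs_0\oplus\fs_+$ into its block lower triangular, block diagonal and block upper triangular parts. Write $s_+$ for the $\fs_+$-component of $s\in S$. Let $\fs_+^\vee$ be the dual of $\fs_+$, twisted so that the pairing with $\fs_+$ has weight $\chi$. Put
\[
Y=S\times\fs_+^\vee,\qquad \tY=\tS\times\fs_+^\vee,\qquad W(s,\eta)=\tr(fs)+\eta(s_+).
\]
Then $W$ has weight $\chi$. For $k=1$, we simply have $Y=S$ and $W(s)=\tr(fs)$.

\begin{defn}
Let $\bL(\m_1,\dots,\m_k)=\MF^\Gamma_0(\tY)$. Its grading shift is the twist by a character of $\bT$, normalized as in $\cK_d$.
\end{defn}

Since $Y\to\g$ is transversal to the adjoint orbits, base change is a monoidal functor from $\cK_d$ to $D^b\Coh^\Gamma(\tY\times_Y\tY)$. The latter category acts by convolution on coherent complexes on the derived zero fibre of $W$. This action preserves perfect complexes and supports in $Y$. So $\cK_d$ acts on $\bL(\m_1,\dots,\m_k)$, and by Proposition~\ref{prop:functor} so does $\Sext_d$ when $d\geq3$.

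\begin{thm}\label{thm:main}
Let $\m_1,\dots,\m_k$ be rigid multisegments of total size $d\geq3$. Then $\bL=\bL(\m_1,\dots,\m_k)$ is an idempotent complete, proper and transitive triangulated birepresentation of $\Sext_d$, and there is an isomorphism of $\aff_d$-modules
\[
K_0(\bL)_\Bbbk\cong L(\m_1)\odot\dots\odot L(\m_k).
\]
In particular, $\bL(\m)$ categorifies the irreducible module $L(\m)$ for every rigid $\m$.
\end{thm}

\begin{cor}
Every induction product of evaluation representations with parameters in $q^\Z$, of total rank at least three, is categorified by an idempotent complete, proper and transitive triangulated birepresentation. The same holds for products of ladder representations with central character in $q^\Z$.
\end{cor}

Idempotent completeness holds by definition, and properness follows from (M2). Transitivity is Proposition~\ref{prop:trans}, and the Grothendieck group is computed in Section~\ref{sec:K}. That computation only uses the action of $\cK_d$ and is valid for all $d\geq1$.

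\subsection{Critical points}
Put $N_0=N\cap\fs_0$. The next lemma is how rigidity enters the computation of the Grothendieck group.

\begin{lem}\label{lem:isolated}
There is a neighborhood $U$ of $e$ in $e+N_0$ with the following property. If $(s,F,0)$, with $s\in U$, is a critical point of $W$ on $\tY$ or on $\tY^\bT$, then $s=e$.
\end{lem}
\begin{proof}
In this proof, all elements of $\g$ are block diagonal. If $u\in\g_0$ and $[u,s]\in N_0$, then the infinitesimal action of $u$ gives a tangent vector to $\tY$ at $(s,F,0)$. If $F$ is graded, this vector is tangent to $\tY^\bT$. So $\tr(f[u,s])=0$ at a critical point.

Choose a complement $\mathfrak c$ to $\fz_0$ in $\g_0$. Then $\ad e$ is injective on $\mathfrak c$, and $\g_2=N_0\oplus[\mathfrak c,e]$. Hence, for $\varphi\in\fz_0$ and $n\in N_0$ near $0$, there is a unique $c_\varphi(n)\in\mathfrak c$ such that $[\varphi+c_\varphi(n),e+n]\in N_0$. It is regular in $n$ and vanishes at $n=0$. The functions
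\[
\theta_\varphi(n)=\tr\bigl(f\,[\varphi+c_\varphi(n),e+n]\bigr)
\]
vanish whenever there is a critical point over $e+n$.

Since $[e,f]=0$, the linear part of $\theta_\varphi$ is $n\mapsto\tr([f,\varphi]n)$. By rigidity of the pairs $(e_j,f_j)$, these linear forms span $N_0^*$. So $0$ is an isolated common zero of the $\theta_\varphi$.
\end{proof}

\subsection{Transitivity}
The last part of the following proof is the usual support argument for hypersurfaces, compare~\cite{St}.

\begin{prop}\label{prop:trans}
The birepresentation $\bL$ is transitive.
\end{prop}
\begin{proof}
Let $\cT\neq0$ be a stable thick subcategory. By~\eqref{eq:ses}, it is stable under the $\sT_i^{\pm1}$, hence under the $\sY_j^{\pm1}$. These line bundles and the characters of $\Gamma$ generate the equivariant perfect complexes on $\tY$. So $\cT$ is stable under tensoring with all such complexes.

We first locate the critical points over $0\in Y$. Let $F$ be a partial flag stable under $e$, with stabilizer $\mathfrak p_F$. The tangent space of $\tg_J$ at $(e,F)$ has image $[\g,e]+\mathfrak p_F$ in $\g$. Now $\g=\fs\oplus[\g,e]$, and $\tr(f\,\cdot\,)$ vanishes on $[\g,e]$. So $(e,F,0)$ is a critical point on $\tg_J\times_\g Y$ exactly when $f$ lies in the nilradical of $\mathfrak p_F$. In particular, the critical locus of $\tY$ over $0$ is the variety $\cB_{e,f}$ of composition series of the $\C[e,f]$-module $V$.

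Take $0\neq M\in\cT$. Let $\cT'$ be the thick subcategory of the non-equivariant category generated by the countably many objects obtained from $M$ by applying words in the $\sB_i$ and $\sY_j^{\pm1}$. If $F$ lies in the support of $M'\in\cT'$, then $M'\otimes\cO_F$ is a non-zero sum of shifts of $\cO_F$. Thus $\cO_F\in\cT'$.

Suppose that $F'\in\cB_{e,f}$ differs from $F$ exactly in the $i$-th step. Then $f$ vanishes on $F_{i+1}/F_{i-1}$, so $\pi_i(F)$ is a critical point. By (M1), the object $\pi_i^*\pi_{i*}\cO_F\in\cT'$ has non-zero fibre at $F'$. Any two composition series are connected by such moves, so the supports of our countably many objects cover $\cB_{e,f}$. As $\C$ is uncountable, every irreducible subvariety of $\cB_{e,f}$ lies in the support of a single object of $\cT$.

We now show that $\MF^\Gamma_C\subseteq\cT$ for every closed invariant $C\subseteq\cB_e$, by noetherian induction. An equivariant sheaf on $C$ is filtered by twists of structure sheaves of invariant subvarieties. By (M1), it therefore suffices to show that $\cO_C\in\cT$ when $C$ is irreducible. If $C\not\subseteq\cB_{e,f}$, then $\cO_C$ is supported on a smaller set as a matrix factorization, and we are done.

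Otherwise, choose $M'\in\cT$ whose support contains $C$. On a sufficiently small invariant affine open subset $C^\circ\subseteq C$, the restriction of $M'$ is a non-zero sum of shifts of $\cO_{C^\circ}$. So $\cO_C$ is a direct summand of a shift of $M'\otimes\cO_C$, modulo $\MF^\Gamma_{C\setminus C^\circ}$. The latter category lies in $\cT$ by induction, hence $\cO_C\in\cT$.
\end{proof}

\section{Grothendieck groups}\label{sec:K}

\subsection{Attracting cells}\label{sec:cells}
Given a decomposition $V=V^1\oplus\dots\oplus V^k$ as in Section~\ref{sec:constr}, let $z\in\bH$ act on $V^j$ by $z^{-j}$. Then $\fs_+$ has positive weights, while $\fs_-$ and $\fs_+^\vee$ have negative weights, and $W$ is invariant. Put
\[
S^0=e+\fs_0,\qquad S^+=S^0+\fs_+,\qquad \tS^0=\tS_1\times\dots\times\tS_k,
\]
where $\tS_j$ is the variety attached to $\m_j$.

The components of $\cB^\bH$ are indexed by the words $w\in\{1,\dots,k\}^d$ in which each letter $j$ occurs $d_j$ times. Their attracting sets $\cB_w$ are the orbits of the block upper triangular subgroup $P$. Their repelling sets are the orbits of the opposite parabolic subgroup. We give the words the Bruhat order, whose minimum is the weakly increasing word $o$.

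Each $\bH$-fixed component of $\tY$ is a copy of $\tS^0$, with attracting set
\[
\tS^+_w=\{(s,F)\in S^+\times\cB_w\mid sF_j\subseteq F_j\text{ for all }j\}.
\]
The map $p_w^+$ takes associated graded objects. The closedness assumptions and~\eqref{eq:order} hold for $\tY$ and for $\tY^\bT$, because they hold for $\cB$ and for $Y$.

\subsection{A decomposition of the diagonal}
In this subsection $k=1$. So $(e,f)$ is a rigid pair, and $X$ is the fixed locus from Section~\ref{sec:irr}. Put $\cC=\MF^\bG_0(X)$.

\begin{thm}\label{thm:diagonal}
There are an integer $c\neq0$ and finitely many classes $a_l,a'_l\in K'(X_e)$ such that
\[
c\,u=\sum_l\langle a_l,u\rangle\,[a'_l]\qquad\text{for all }u\in K_0(\cC).
\]
Consequently, $\Q\otimes K_0(\cC)$ is the quotient of $\Q\otimes K'(X_e)$ by the radical of the Euler pairing.
\end{thm}

\begin{proof}
Consider the pair $(e\otimes1,f\otimes1)$ on $V\otimes\C^2$, with cocharacter $\gamma'\otimes1$. It is rigid, because all spaces in Definition~\ref{def:rigid} are simply tensored with $\mathfrak{gl}_2$. Let $X^{(2)}\to N\otimes\mathfrak{gl}_2$ be its fixed locus. The group $\GL_2$ acts on $X^{(2)}$, commutes with $\bG$ and preserves the potential. Put
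\[
\cC^{(2)}=\MF^\bG_0(X^{(2)}),\qquad \cD=\MF_0^\bG(X\times X),
\]
where the potential on $X\times X$ is the sum of the two potentials.

\emph{Step 1: a family of functors over $\bP^1$.} For a line $\ell\subset\C^2$, let $X_\ell\subset X^{(2)}$ be the closed subvariety defined by $F_d=V\otimes\ell$. Passing to $V\otimes\ell$ and $V\otimes(\C^2/\ell)$, in this order, gives a map $X_\ell\to X\times X$ compatible with the potentials. It is an affine bundle with fibre $N\otimes\mathfrak n_\ell$, where $\mathfrak n_\ell=\Hom(\C^2/\ell,\ell)\subset\mathfrak{gl}_2$. Let $\sA_\ell$ be the structure sheaf of its graph, viewed as a kernel from $X\times X$ to $X^{(2)}$.

The preimage of $X_e\times X_e$ in $X_\ell$ lies over $N\otimes\mathfrak n_\ell$. This subspace is contracted to the origin by a cocharacter of $\GL_2$, which preserves the critical locus. By Lemma~\ref{lem:isolated}, applied to the doubled pair with $k=1$, all critical points over $N\otimes\mathfrak n_\ell$ lie over the origin. Hence $\sA_\ell$ maps $\cD$ to $\cC^{(2)}$ for every $\ell\in\bP^1$.

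The union $\Sigma$ of the graphs is closed and flat over $\bP^1$. So all $\sA_\ell$ have the same class in $K'(\Sigma)$. If $0$ and $\infty$ denote the two coordinate lines, we conclude that
\begin{equation}\label{eq:homotopy}
\sA_0=\sA_\infty\colon K_0(\cD)\longrightarrow K_0(\cC^{(2)}).
\end{equation}

\emph{Step 2: the identity is supported on a twisted diagonal.} Apply Section~\ref{sec:cells} to the decomposition $V\otimes\C^2=V^1\oplus V^2$, where $V^1$ corresponds to the line $0$. The closed attracting set is $X_0$, so $\sA_0$ is of type $o$. Put $\sR=\sR_o$. By Lemma~\ref{lem:tri} and~\eqref{eq:homotopy},
\begin{equation}\label{eq:identity}
\sR\sA_\infty=\mathrm{Id}\quad\text{on }K_0(\cD).
\end{equation}

Both $\sR$ and $\sA_\infty$ are $\bH$-equivariant, and $\bH$ acts trivially on $X\times X$. So the equivariant composite is a map
\[
\beta\colon K_0(\cD)\longrightarrow K_0(\cD)[z^{\pm1}].
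\]
By~\eqref{eq:identity}, setting $z=1$ in $\beta(m)$ gives $m$.

The variety $X_\infty$ is the trivial bundle $X\times X\times N$, and $\bH$ scales its fibres. Let $\iota\colon X\times X\to X^{(2)}$ be the inclusion of the zero section, and put $n=\dim N$. After replacing $z$ by $z^{-1}$ if necessary, the Koszul resolution gives $\iota_*m=(1-z)^n\sA_\infty(m)$ in the equivariant Grothendieck group. Therefore
\begin{equation}\label{eq:koszul}
(1-z)^n\beta(m)=\sR\,\iota_*(m).
\end{equation}

Let $\pi\colon X\to e+N$ be the projection. On the support of $\sR$, the two diagonal blocks of $s$ are $(\pi p_1',\pi p_2')$, where $(p_1',p_2')$ is the point of the target. At $\iota(p_1,p_2)$, the two diagonal blocks are $(\pi p_2,\pi p_1)$. So the kernel of $\sR\,\iota_*$ is supported on
\[
\Xi=\bigl\{((p_1,p_2),(p_1',p_2'))\ \big|\ \pi p_1=\pi p_2',\ \ \pi p_2=\pi p_1'\bigr\}.
\]
Write its equivariant class as a finite sum $\sum_jz^jh_j$, with $h_j\in K'(\Xi)$. Expand both sides of~\eqref{eq:koszul} in powers of $z-1$, and compare the coefficients of $(z-1)^n$. We obtain
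\begin{equation}\label{eq:twisted}
m=h(m)\quad\text{for all }m\in K_0(\cD),\qquad\text{where }h=(-1)^n\sum_j\binom{j}{n}h_j\in K'(\Xi).
\end{equation}

\emph{Step 3: removing the second factor.} By Theorem~\ref{thm:KL} and~\eqref{eq:dimL}, there are $v,v'\in K'(X_e)$ with $c=\langle v',v\rangle_X\neq0$. The external product of the diagonal of $X$ with $v$ is the class of a kernel from $X$ to $X\times X$. It induces the map $u\mapsto u\boxtimes[v]$. In the same way, $v'$ gives a kernel from $X\times X$ to $X$, which pairs the second factor with $v'$.

The composite of these two maps is $c\cdot\mathrm{Id}$ on $K_0(\cC)$. By~\eqref{eq:twisted}, we may insert $h$ between them. The resulting class is supported on the pairs $(p_1,p_1')$ for which there exist $p_2,p_2'\in X_e$ with $((p_1,p_2),(p'_1,p'_2))\in\Xi$. The equations of $\Xi$ force $\pi p_1=\pi p_1'=e$.

Thus $c\cdot\mathrm{Id}$ is induced by a class in $K'(X_e\times X_e)$. By Lemma~\ref{lem:paving}, this class has the form $\sum_la_l\boxtimes a_l'$, which proves the formula.

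The formula shows that $\Q\otimes K'(X_e)\to\Q\otimes K_0(\cC)$ is surjective and kills the radical. Conversely, if $[b]=0$, then $\langle a,b\rangle_X=\langle a,[b]\rangle=0$ for all $a$.
\end{proof}

\begin{rem}
The smallest non-trivial example is $V=V_0\oplus V_2$ with $d=2$, $e=0$ and $f\neq0$. Here $X$ is the disjoint union of a point and a line, and $W$ is a coordinate on the line. The standard module has dimension two. Its radical is spanned by the origin of the line, which is already zero as an object of $\cC$. Without the potential, the Grothendieck group would be the whole standard module.
\end{rem}

\subsection{Irreducible modules}
Return to the setting of Section~\ref{sec:constr}, with arbitrary $k$. Put $\bD=\MF^\Gamma_0(\tS^0)$, with potential $\tr(fs)$. It carries commuting actions of $\cK_{d_1},\dots,\cK_{d_k}$. For $k=1$ we have $\bD=\bL(\m_1)$.

\begin{prop}\label{prop:levi}
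There is an isomorphism $K_0(\bD)_\Bbbk\cong L(\m_1)\boxtimes\dots\boxtimes L(\m_k)$ of modules over $\aff_{d_1}\otimes\dots\otimes\aff_{d_k}$.
\end{prop}
\begin{proof}
Let $X_j$ be the $\bT$-fixed locus of $\tS_j$, and put $X^0=\prod_jX_j$. Shifting the grading of $V^j$ does not change $X_j$ or its potential. Shift the gradings so that degrees in different $V^j$ differ by more than $2$. Then $\g_0$ and $\g_{\pm2}$ are block diagonal, so the direct sum pair is rigid. Moreover, $X^0$ is a union of connected components of its fixed locus.

Theorem~\ref{thm:diagonal} therefore applies to $X^0$. By Lemma~\ref{lem:paving} and~\eqref{eq:dimL}, the space $\Q\otimes K_0(\MF^\bG_0(X^0))$ has dimension $\prod_j\dim L(\m_j)$. It is spanned by external products of sheaves on the fibres over the $e_j$.

Now return to the original gradings. Regarding sheaves as matrix factorizations gives a homomorphism of modules
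\[
M(\m_1)\boxtimes\dots\boxtimes M(\m_k)\longrightarrow K_0(\bD)_\Bbbk .
\]
By Lemma~\ref{lem:conc}, it is surjective and its target has dimension at most $\prod_j\dim L(\m_j)$. Its kernel lies in the radical of the Euler pairing, since the pairing factors through $K_0(\bD)$. That radical has codimension $\prod_j\dim L(\m_j)$, so it equals the kernel.
\end{proof}

This proves Theorem~\ref{thm:main} for $k=1$.

\subsection{Induction products}
The following argument is modelled on the induction theorem of Kazhdan--Lusztig~\cite[\S6]{KL}. The variable $\eta$ keeps supports compact, and Lemma~\ref{lem:lift} takes care of direct summands.

Let $\sA_o$ be the structure sheaf of the graph of $p_o^+\colon\tS_o^+\to\tS^0$, viewed as a kernel from $\tS^0$ to $\tY$. For every other word $w$, choose $i$ with $w_i>w_{i+1}$. Let $w'<w$ be obtained by exchanging these two letters, and define inductively
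\[
\sA_w=\sB_i\,\sA_{w'}\langle-1\rangle .
\]

\begin{lem}\label{lem:type}
The kernel $\sA_w$ is of type $w$ and maps $\bD$ to $\bL$.
\end{lem}
\begin{proof}
The slice $S^+$ is transversal to the $P$-orbits in the Lie algebra of $P$, as one sees by passing to the associated graded for $\bH$. It follows that the equations in Section~\ref{sec:cells} define $\tS^+_w$ as a smooth scheme of dimension $\dim S^+$, for every $w$.

The first claim is clear for $w=o$. Assume it for $w'$. Changing the $i$-th step of a flag in $\cB_u$, with $u\leq w'$, gives a flag in $\cB_v$ with $v\leq w$. Moreover, $v=w$ is only possible for $u=w'$. So $\sA_w$ has the required support. Away from $\tS^+_{<w}$, it is given by the derived fibre product of $\tS$ and $\tS^+_{w'}$ over $\tg_i\times_\g S$.

Every $F\in\cB_w$ has a unique $i$-neighbor $F'\in\cB_{w'}$, namely the one with
\[
F'_i=F_{i-1}+F_{i+1}\cap(V^1\oplus\dots\oplus V^{w_{i+1}}).
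\]
If $s\in S^+$ preserves $F$, then it preserves $F'$, and $p^+_w(s,F)=p^+_{w'}(s,F')$. Hence, away from $\tS^+_{<w}$, the fibre product is the scheme $\tS^+_w$. It has the expected dimension, so there are no higher Tor sheaves. Thus $\sA_w$ is of type $w$.

For $M\in\bD$, the object $\sA_wM$ is supported over $(e+\fs_+)\times\{0\}\subseteq Y$. Differentiating $W$ with respect to $\eta$ shows that $s_+=0$ at every critical point. So $\sA_wM\in\bL$.
\end{proof}

\begin{prop}\label{prop:cells}
The map $\sum_w\sA_w\colon\bigoplus_wK_0(\bD)_\Bbbk\to K_0(\bL)_\Bbbk$ is bijective.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:tri} and~\ref{lem:type}, the matrix $(\sR_v\sA_w)_{v,w}$ is unitriangular. This proves injectivity.

For surjectivity, let $N_{>0}\subseteq N_0$ be the sum of the positive weight spaces of $\bG$, and put
\[
Z^0=\{(s,F)\in\tS^0\mid s\in e+N_{>0},\ \tr(fs)=0\},\qquad Z=\bigsqcup_w(p^+_w)^{-1}(Z^0)\subseteq\tY .
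\]
Thus $Z$ is the closed subset of $W^{-1}(0)$ lying over $(e+N_{>0}+\fs_+)\times\{0\}$.

A critical point in $Z$ has $s_+=0$, so it lies over $e+N_{>0}$. The torus $\bG$ contracts this space to $e$ and preserves the critical locus. By Lemma~\ref{lem:isolated}, the critical point lies over $e$. The same lemma, applied to each factor, shows that the critical points of $\tS^0$ in $Z^0$ lie over $e$. Therefore
\[
\MF^\Gamma_Z(\tY,W)=\bL\qquad\text{and}\qquad\MF^\Gamma_{Z^0}(\tS^0,W)=\bD .
\]

By our choice of $\gamma'$, the weights of $\bG$ on $\fs_-$ and on $\fs_+^\vee$ are at most zero. So the positive part of $Y^\bT$ is contained in $N_{>0}\oplus\fs_+$. Apply Lemma~\ref{lem:conc} to $\tY$, and then Lemma~\ref{lem:lift} to $\tY^\bT$. This shows that $K_0(\bL)_\Bbbk$ is spanned by the image of $K'_\bT(Z)$.

Let $\mathcal G$ be an equivariant coherent sheaf on $Z^0$. By Lemma~\ref{lem:type}, the complex $\sA_w\mathcal G$ is supported on $Z\cap\tS^+_{\leq w}$, and it restricts to $(p_w^+)^*\mathcal G$ on $Z\cap\tS^+_w$. By homotopy invariance, these pull-backs span $K'_\bT(Z\cap\tS^+_w)$. The localization sequence and induction on $w$ now show that the classes of the $\sA_w\mathcal G$ span $K'_\bT(Z)$. Since every such $\mathcal G$ is an object of $\bD$, surjectivity follows.
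\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to identify the module $K_0(\bL)_\Bbbk$. The variety $\tS_o^+=\tS^0\times_{S^0}S^+$ consists of the pairs $(s,F)$ for which $F$ refines the partial flag fixed by $P$. So $\sA_o$ commutes with the line bundles $\sY_j$.

If $i$ is not a partial sum $d_1+\dots+d_l$, then the refinement condition does not involve $F_i$. In that case $\tS_o^+$ is the scheme-theoretic preimage under $\pi_i$ of the analogous smooth subvariety of $\tg_i\times_\g S$, which has the same codimension. By base change, $\sA_o$ commutes with $\sB_i$.

Hence $\sA_o$ is linear over $\aff_{d_1}\otimes\dots\otimes\aff_{d_k}$ on Grothendieck groups. By Proposition~\ref{prop:levi}, it induces a homomorphism of $\aff_d$-modules
\[
L(\m_1)\odot\dots\odot L(\m_k)\longrightarrow K_0(\bL)_\Bbbk .
\]
Up to a shift, $\sA_w=\sB_{i_l}\cdots\sB_{i_1}\sA_o$, where $s_{i_l}\cdots s_{i_1}$ is a reduced expression for the minimal coset representative corresponding to $w$. The products $b_{i_l}\cdots b_{i_1}$ form a basis of $\aff_d$ as a right module over $\aff_{d_1}\otimes\dots\otimes\aff_{d_k}$. So the homomorphism is bijective by Proposition~\ref{prop:cells}.
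\end{proof}

\end{document}
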